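# Finite deformations of Delaunay triangulations: an exact determinant identity and sharp scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Scott deformed an isoradial triangulation of mesh $h$ in two disjoint regions. They proved that the infinitesimal cross-terms of $\log\det\Delta$ (cotangent Laplacian) and $\log\det\mathcal D$ (David–Eynard Kähler operator) have the same limit as $h\to0$. We show that the two determinants differ exactly by a product of circumradii, for finite deformations and through edge flips. The $n$-region interaction is $O(h^{2n})$, which is sharp for $n=2$; for $\Delta$ this holds on every Delaunay triangulation. For general Beltrami deformations the interaction converges to an explicit Fredholm determinant with central charge $-2$. We also prove the three conjectures of David and Scott.

## 1. Introduction

### Setting

Triangulations are locally finite straight-line triangulations of $\mathbb C$. A triangle $f$ has area $A_f$ and circumradius $R_f$. A triangulation has *mesh at most $h$* if all $R_f\le h$. It is *Delaunay* if no open circumdisc contains a vertex, and *isoradial* if moreover all $R_f=h$. We never assume bounds on angles or degrees.

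Let $\mathcal H$ be the space of complex functions modulo constants with $\|u\|=\|\nabla u\|_{L^2}<\infty$. We identify a function on the vertices of $T$ with its piecewise linear (PL) extension, and write $H_T\subset\mathcal H$ for the PL subspace. The cotangent Laplacian $\Delta$ and the Kähler operator $\mathcal D$ of [DE] have the Hermitian forms
$$a(u)=\int|\nabla u|^2=4\int|\bar\partial u|^2=\sum_{xy}c_{xy}|u(x)-u(y)|^2,\qquad d(u)=4\int\frac{h^2}{R^2}|\bar\partial u|^2 .$$
Our $\mathcal D$ differs from that of [DS] by complex conjugation and the factor $h^2$, which affect none of the quantities below. For Delaunay triangulations $c_{xy}\ge0$, and neither form depends on how cocircular cells are triangulated. The determinant of $\mathcal D$ is the Weil–Petersson density [CDE].

If a form $b$ is represented relative to an inner product $b_0$ by $1+V$ with $V$ of finite rank, put $\det(b/b_0)=\det(1+V)$.

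Fix $F_1,\dots,F_n\in C_c^\infty(\mathbb C)$ with disjoint supports $K_i$. Fix $\epsilon_0>0$ such that each $\mathrm{id}+tF_i$, $0\le t\le\epsilon_0$, is a diffeomorphism. For a Delaunay triangulation $T$ and $\epsilon\in[0,\epsilon_0]^n$, move the vertices by $\Phi_\epsilon=\mathrm{id}+\sum\epsilon_iF_i$. Let $T_\epsilon$ be a Delaunay triangulation of the new points. Its forms $a_\epsilon,d_\epsilon$ are viewed as forms on $H_T$, and
$$Z_\Delta(\epsilon)=\det(a_\epsilon/a),\qquad Z_{\mathcal D}(\epsilon)=\det(d_\epsilon/d).$$
We consider $Z_{\mathcal D}$ only for isoradial $T$, where $d=a$. The symbol $\partial_i$ denotes the right derivative in $\epsilon_i$. The scaling parameter of [DS] is $\ell=1/h$.

### Previous results

The main theorem of David and Scott [DS, Theorems 1 and 2, normalised as in their §7] concerns isoradial $T$. It states that for both operators
$$\lim_{h\to0}\partial_1\partial_2\log Z(0)=-\mathcal I,\qquad \mathcal I=\frac2{\pi^2}\operatorname{Re}\iint\frac{\bar\partial F_1(x)\,\bar\partial F_2(y)}{(x-y)^4}.\tag{1}$$
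They read the coefficient as a central charge $c=-2$. At finite $\epsilon$ they study
$$\tau_{\mathcal O}(\epsilon)=\operatorname{tr}\big[\partial_1\mathcal O(\epsilon)\,\mathcal O(0)^{-1}\,\partial_2\mathcal O(\epsilon)\,\mathcal O(0)^{-1}\big]$$
and make three conjectures.

1. For $\tau_\Delta$, the limits $\epsilon\to0$ and $h\to0$ commute.
2. At fixed $\epsilon\neq0$, $\tau_{\mathcal D}$ has in general no limit, but it tends to $\mathcal I$ if $\epsilon/h$ is held constant.
3. Their lattice function $p_3$ satisfies a uniform derivative bound (see §7).

They derive the convergence statements conditionally on the third conjecture. To my knowledge (1) is the best result on this problem and the conjectures have remained open. Lattice Virasoro representations, including one with $c=-2$, are known on the square lattice [HKV, A], but do not concern these deformations.

The kernel in (1) is holomorphic near $K_1\times K_2$, so integration by parts gives $\mathcal I=0$. Thus (1) says that the cross-term is $o(1)$. This leaves open both its true size and whether $c=-2$ appears in a nonzero limit.

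### New results

**Theorem A (exact identity).** *Let $T$ be any triangulation that agrees outside a bounded set with an isoradial triangulation of radius $h$. Then $\det(d/a)=\prod_f h/R_f$. In particular, for isoradial $T$ and every $\epsilon$,*
$$Z_{\mathcal D}(\epsilon)=Z_\Delta(\epsilon)\prod_{f\in T_\epsilon}\frac h{R_f}.$$

This was known to first order in $\epsilon$ [DS, §6.1].

**Theorem B (sharp rate for finite deformations).** *Let $n\ge2$. There are $C,h_0>0$, depending only on the $F_i$ and $\epsilon_0$, such that every Delaunay triangulation of mesh at most $h\le h_0$ satisfies*
$$|\partial_1\cdots\partial_n\log Z_\Delta(\epsilon)|\le Ch^{2n}\qquad\text{for all }\epsilon\in[0,\epsilon_0]^n.$$
*If $T$ is isoradial, $\log Z_{\mathcal D}$ has exactly the same mixed derivative. In particular, for $n=2$,*
$$\Big|\log\frac{Z(\epsilon_1,\epsilon_2)}{Z(\epsilon_1,0)Z(0,\epsilon_2)}\Big|\le C\epsilon_1\epsilon_2h^4 .$$
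*The exponent $4$ is optimal. On the equilateral lattice there are $F_1,F_2$ and $c_0>0$ with $\partial_1\partial_2\log Z(0)\le-c_0h^4$ for all small $h$.*

To obtain a nonzero limit we shear the triangles independently. Replace each $f$ by its image under $z\mapsto\lambda_f(z+\mu_f\bar z)$. Both forms then become $4\int w|\bar\partial u-\mu\partial u|^2$. Here $w=(1-|\mu|^2)^{-1}$ for $\Delta$, and $w$ has the extra factor $h^2/R_{\rm new}^2$ for $\mathcal D$.

Let $B$ be the Beurling transform, the unitary operator on $L^2(\mathbb C)$ with kernel $-1/\pi(x-y)^2$. Put $B_{ij}=1_{K_i}B1_{K_j}$. For $i\ne j$ this operator has a smooth kernel and is trace class.

**Theorem C (non-perturbative limit).** *Let $K_1,\dots,K_n$ be disjoint compact sets, and take any Delaunay triangulations of mesh at most $h\to0$. Let $\mu^h,w^h$ be measurable, with $|\mu^h|\le k<1$, $\Lambda^{-1}\le w^h\le\Lambda$, and $\mu^h\to\mu$ almost everywhere. Put*
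$$b_i(u)=4\int_{K_i}\big(w^h|\bar\partial u-\mu^h\partial u|^2-|\bar\partial u|^2\big),\qquad \mu_i=\mu1_{K_i},\qquad s_i=(1-\mu_iB)^{-1}\mu_i .$$
*Then, whether or not $w^h$ converges,*
$$\frac{\det((a+\sum_i b_i)/a)}{\prod_i\det((a+b_i)/a)}\longrightarrow\Big|\det\Big(1-\big[(1-\delta_{ij})\,s_iB_{ij}\big]_{i,j}\Big)\Big|^2 .$$

For $n=2$ the limit is $|\det(1-s_1B_{12}s_2B_{21})|^2$. If $\mu_i=\epsilon_i\nu_i$, the leading term of its logarithm is
$$-\frac2{\pi^2}\,\epsilon_1\epsilon_2\operatorname{Re}\iint\frac{\nu_1(x)\nu_2(y)}{(x-y)^4}.$$
This is (1) with arbitrary $\nu_i$ in place of $\bar\partial F_i$. It is nonzero in general, so it does determine $c=-2$. Related continuum determinants appear in [TT].

**Theorem D.** *The three conjectures hold. More precisely:*

1. *For arbitrary Delaunay triangulations of mesh at most $h\to0$, $\tau_\Delta$ converges uniformly on $[0,\epsilon_0]^2$. The limit is an explicit continuous function, independent of the triangulations, with value $\mathcal I$ at $0$.*
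2. *For isoradial triangulations, $\tau_{\mathcal D}\to\mathcal I$ as $(\epsilon,h)\to0$ at any relative rate. There are $F_1,F_2$ and an isoradial triangulation along whose dilates $\tau_{\mathcal D}(\epsilon)$ has no limit, for almost every small $\epsilon$.*
3. *The bound (9) on $p_3$ holds with an absolute constant.*

We do not treat the third operator of [DS], the conformal Laplacian.

## 2. Preliminaries

Let $I$ denote PL interpolation and $\phi_x$ the hat function of a vertex $x$. We use the circumradius estimate of Kobayashi and Tsuchiya [KT]: for every triangle $f$,
$$\|\nabla(\varphi-I\varphi)\|_{L^p(f)}\le CR_f\|D^2\varphi\|_{L^p(f)}\qquad(p=2,\infty).\tag{2}$$
A PL function $u$ has $D^2u=0$ on each triangle. Hence for mesh at most $h$ and $\eta\in C_c^\infty(U)$,
$$\|\eta u-I(\eta u)\|\le C_\eta\, h\,\|u\|_{H^1(U)}.\tag{3}$$
For real $\eta$, expanding edge by edge gives
$$a(I(\eta u))=\operatorname{Re}a(u,I(\eta^2u))+\sum_{xy}c_{xy}\operatorname{Re}\big(u(x)\overline{u(y)}\big)(\eta(x)-\eta(y))^2.\tag{4}$$

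If the mesh is bounded, finitely supported functions are dense in $H_T$. Indeed, let $\eta_k=\eta(\cdot/k)$ be radial cutoffs, and let $m_k$ be the mean of $u$ on the annulus supporting $\nabla\eta_k$. Poincaré's inequality and (2) give $I(\eta_k(u-m_k))\to u$.

Let $T$ be isoradial and let $G$ be Kenyon's Green function [K], with $G(x,x)=0$. We use two facts about it. First, $G(\cdot,x)-G(\cdot,y)$ is bounded [DS, Proposition 1]. Second, $G(x,y)=-\theta\cot\theta/\pi$ for an edge $xy$ of length $2h\cos\theta$, $|\theta|<\pi/2$, including diagonals of cocircular cells [DS, §4.1].

By (4) with $\eta=\eta_k$, the function $G(\cdot,x)-G(\cdot,y)$ has finite energy. It therefore represents the functional $u\mapsto u(x)-u(y)$ on $H_T$. Consequently our traces and determinants agree with those defined through $G$ in [DS]. Also, for an orthonormal basis $(u_k)$ of $H_T$ and an edge as above,
$$\sum_k|u_k(x)-u_k(y)|^2=\frac2\pi\,\theta\cot\theta.\tag{5}$$

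## 3. Proof of Theorem A

Scale so that $h=1$. For a counterclockwise triangle $f=(z_1,z_2,z_3)$ write $z_{jk}=z_j-z_k$ and
$$\kappa_f=\frac{4A_f}{z_{12}z_{23}z_{31}},\qquad\text{so that}\quad|\kappa_f|=\frac1{R_f}.$$
The next lemma is a relative of the correspondence between infinitesimal deformations and harmonic functions in [LP].

**Lemma 1.** *A function $y$ that is constant on triangles equals $\bar\partial u$ for some PL function $u$ if and only if $\int\kappa\,y\,\bar\partial\phi_x=0$ for every vertex $x$.*

*Proof.* Put $C_{jk}=\bar z_{jk}/z_{jk}$. Such a $u$ exists if and only if there is a function $q$ on unoriented edges with
$$q_{12}-q_{13}=(C_{12}-C_{13})\,y_f$$
at every corner of every triangle. Given $u$, take $q_{jk}=(u(z_j)-u(z_k))/z_{jk}$. Given $q$, we have $q_{jk}z_{jk}=\lambda_fz_{jk}+y_f\bar z_{jk}$ on $f$ for some $\lambda_f$. This closed edge form integrates to $u$.

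The prescribed increments of $q$ live on the medial graph, whose faces correspond to the triangles and vertices of $T$. So $q$ exists exactly when they sum to zero around each such face. Around a triangle this is automatic. On $f$ we have $\bar\partial\phi_{z_1}=z_{23}/(4iA_f)$, and hence
$$C_{12}-C_{13}=\frac{4iA_f}{z_{12}z_{13}}=4A_f\kappa_f\,\bar\partial\phi_{z_1}.$$
The sum around a vertex $x$ is therefore $4\int\kappa y\,\bar\partial\phi_x$. ∎

Let $\mathcal F\subset L^2$ consist of the functions constant on triangles. Let $W=\bar\partial H_T$, a closed subspace of $\mathcal F$. The function $|\kappa|$ is bounded above and below, so Lemma 1 and density give
$$W^\perp=\{\overline{\kappa\,\bar\partial u}:\ u\text{ is PL},\ \bar\partial u\in L^2\}\supseteq\overline{\kappa W},\tag{6}$$
where the bar denotes complex conjugation.

**Lemma 2.** $W^\perp=\overline{\kappa W}$.

*Proof.* Suppose first that $T$ is isoradial. Let $e_f=1_f/\sqrt{A_f}$ and let $(u_k)$ be a real orthonormal basis of $H_T$. Then $(2\bar\partial u_k)$ is an orthonormal basis of $W$. For a side $e$ of $f$, let $\pi/2-\theta_e$ be the opposite angle. The cotangent formula and (5) give
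$$\|P_We_f\|_{L^2}^2=\sum_k\int_f|\nabla u_k|^2=\sum_{e\subset f}\frac{\tan\theta_e}2\cdot\frac2\pi\theta_e\cot\theta_e=\frac1\pi\sum_{e\subset f}\theta_e=\frac12 .$$
The map $y\mapsto\overline{\kappa y}$ is antiunitary and preserves the line of $e_f$. So the projection of $e_f$ onto $\overline{\kappa W}$ also has squared norm $1/2$. Hence $e_f\in W\oplus\overline{\kappa W}$ for every $f$, which proves the isoradial case.

In general, by (6), the lemma is equivalent to the following statement: every PL function $u$ with $\bar\partial u\in L^2$ satisfies $\nabla(u-\lambda z)\in L^2$ for some $\lambda\in\mathbb C$. This statement is unaffected by changing the triangulation in a bounded set. ∎

Let $\rho$ be multiplication by $R^{-2}=|\kappa|^2$ on $\mathcal F$. It is positive and invertible, and $\rho-1$ has finite rank. Put $\delta=\det(d/a)=\det(P_W\rho|_W)$. Jacobi's identity for complementary minors gives
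$$\delta=\det\rho\cdot\det(P_{W^\perp}\rho^{-1}|_{W^\perp}).$$
By Lemma 2, $x\mapsto y=\overline{\kappa x}$ is an antilinear isomorphism $W\to W^\perp$. It satisfies $\int|y|^2=\int\rho|x|^2$ and $\int\rho^{-1}|y|^2=\int|x|^2$. So the last determinant is $1/\delta$, and $\delta^2=\prod_fR_f^{-2}$.

Since $\delta>0$, the first assertion follows. The second follows from $\det(d_\epsilon/a)=\det(d_\epsilon/a_\epsilon)\det(a_\epsilon/a)$. ∎

## 4. Discrete harmonic functions

From now on $T$ is Delaunay of mesh at most $h$, and $h$ is small. Put $K=\bigcup K_i$. Choose $\varrho>0$ so that the sets $U_i^s=\{\operatorname{dist}(\cdot,K_i)<s\varrho\}$ are disjoint for $s=6$. Put
$$U^s=\bigcup_iU_i^s,\qquad N_s(u)=\|u\|_{H^1(U^s)}.$$
Elements of $\mathcal H$ are represented with mean zero on a fixed disc $D_0$ disjoint from $U^6$. Then $N_6(u)\le C\|u\|$.

Call a PL function *locally harmonic* if $a(u,\phi_x)=0$ for all hat functions supported in $U^5$. Let $P$ and $Q$ be the orthogonal projections of $\mathcal H$ onto $H_T$ and onto its locally harmonic elements.

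For a compactly supported Lipschitz vector field $Y$ and real $u,v$, define
$$\mathcal Q(Y;u,v)=\int\Big[\operatorname{div}Y\,\nabla u\cdot\nabla v-(DY+DY^{\mathsf T})\nabla u\cdot\nabla v\Big]=-8\operatorname{Re}\int\bar\partial Y\,\partial u\,\partial v,$$
and extend it sesquilinearly. If the vertices move with velocity $X$ and no edge flips, a change of variables shows that $a$ has derivative $\mathcal Q(IX;\cdot,\cdot)$.

**Lemma 3.** *The following hold with constants independent of $T$.*

(a) *$\sum_kN_3(u_k)^2\le C$ for every orthonormal system $(u_k)$ in $\operatorname{Ran}Q$.*

(b) *If $u$ is locally harmonic, there is a harmonic function $v$ on $U^2$ with $N_2(u-v)\le Ch\,N_3(u)$.*

(c) *If $X$ is smooth and supported in $K$, and $u,u'$ are locally harmonic, then*
$$|\mathcal Q(IX;u,u')|\le C\|X\|_{C^2}\,h^2N_3(u)N_3(u').$$

Part (b) is an interior estimate in the spirit of [NS]. Part (c) is the source of the rate in Theorem B.

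*Proof.* (a) Let $u\in\operatorname{Ran}Q$ be real, and let $x$ be a vertex within $2h$ of $U^4$. By the maximum principle there are two edge paths from $x$ that leave the disc $|z-x|\le\varrho/2$, one with $u\ge u(x)$ and one with $u\le u(x)$. So $u$ takes the value $u(x)$ on every circle $|z-x|=t\le\varrho/2$. Therefore
$$|u(x)|\le\int_{|z-x|=t}\Big(\frac{|u|}{2\pi t}+|\nabla u|\Big).$$
Averaging over $t\in(\varrho/4,\varrho/2)$ gives $|u(x)|\le C\|u\|$. By Bessel's inequality, $\sum_k|u_k(x)|^2\le C$. This controls the $L^2$ part of $N_3$.

Take $\eta\in C_c^\infty(U^4)$ equal to $1$ near the closure of $U^3$. By (4), $c_{xy}\ge0$ and (2),
$$\sum_k\int_{U^3}|\nabla u_k|^2\le\sum_ka(I(\eta u_k))\le C\,a(I\eta)\le C.$$

(b) We may assume $u$ is real. Take $\eta\in C_c^\infty(U^3)$ equal to $1$ on $U^2$. Define $r\in\mathcal H$ by $a(r,\psi)=\int\nabla u\cdot\nabla(\eta\psi)$ for real $\psi\in\mathcal H$. For $\psi\in H_T$ we may subtract $I(\eta\psi)$ from $\eta\psi$. So (3) gives $\|Pr\|\le ChN_3(u)$.

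Put $v=\eta u-r$ and $g=-2\nabla\eta\cdot\nabla u-u\nabla^2\eta$. Integration by parts gives $a(v,\psi)=\int g\psi$, that is,
$$-\nabla^2v=g-\Big(\int g\Big)\frac{1_{D_0}}{|D_0|}.$$
Thus $v$ is harmonic on $U^2$, and $\|D^2v\|_{L^2}\le CN_3(u)$. By (2) and (3), both $v$ and $\eta u$ lie within $ChN_3(u)$ of $H_T$. Hence $\|(1-P)r\|\le ChN_3(u)$ as well. Since $u-v=r$ on $U^2$, (b) follows.

(c) By polarisation we may take $u=u'$ real. Normalise $\|X\|_{C^2}=N_3(u)=1$. Put $Y=IX$. It is supported in $U^1$ and has bounded Lipschitz constant by (2). Write $u=v+r$ as in (b), so that $\|v\|_{C^3(U^1)}\le C$.

For smooth $Y$ and $\psi$, integration by parts gives
$$\mathcal Q(Y;v,\psi)=-a(Y\cdot\nabla v,\psi)-a(v,Y\cdot\nabla\psi).$$
The last term vanishes because $v$ is harmonic. By approximation, $\mathcal Q(Y;v,\psi)=-a(\zeta,\psi)$ for our $Y$ and all $\psi\in H^1(U^2)$, where $\zeta=Y\cdot\nabla v$. In particular $\mathcal Q(Y;v,v)=0$.

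Both $u$ and $v$ are $a$-orthogonal to $I\zeta$, and hence so is $r$. Therefore
$$\mathcal Q(Y;u,u)=-2a(\zeta-I\zeta,r)+\mathcal Q(Y;r,r).$$
Since $Y$ is affine on each triangle, $|D^2\zeta|\le C$ there. So $\|\zeta-I\zeta\|\le Ch$ by (2), and both terms are $O(h^2)$. ∎

## 5. Proof of Theorem B

### Factorisation

We use a lattice form of the multiple-scattering formula for Casimir energies (compare [KK]).

**Lemma 4.** *Let $V_i$ be operators on $H_T$ representing Hermitian forms that involve only vertices in $U_i^1$. Then $\operatorname{tr}(V_1V_2)=\operatorname{tr}(QV_1Q\,QV_2Q)$. If each $1+V_i$ is invertible, put*
$$t_i=1-(1+V_i)^{-1},\qquad S_i=Qt_iQ,\qquad\mathbf S=[(1-\delta_{ij})S_i]_{i,j}.$$
*Then $\det(1+\sum_i V_i)=\det(1+\mathbf S)\prod_i\det(1+V_i)$.*

*Proof.* On $H_T$ we have $1-Q=\sum_k E_k$, where $E_k$ projects onto the span of the hat functions supported in $U_k^5$. For $k\ne i$ we have $V_iE_k=E_kV_i=0$, and likewise for $t_i$. Hence $V_iV_j=V_iQV_j$ and $t_it_j=t_iQt_j$ for $i\ne j$. This proves the trace identity.

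The identity $\det(1+XY)=\det(1+YX)$, followed by factoring out the diagonal blocks, gives
$$\det\Big(1+\sum_i V_i\Big)=\det\big(1+[V_i]_{i,j}\big)=\det\big(1+[(1-\delta_{ij})t_i]_{i,j}\big)\prod_i\det(1+V_i).$$
The trace of any power of $[(1-\delta_{ij})t_i]$ is a sum over cyclic words with distinct adjacent indices. So it is unchanged when $t_i$ is replaced by $S_i$. The operators have finite rank, so the determinants agree. ∎

### The upper bound

Let $L$ bound the Lipschitz constants of the maps $\Phi_\epsilon$. Every point lies within $h$ of a vertex of $T$, so $T_\epsilon$ has mesh at most $Lh$.

Delaunay cells whose closed circumdisc misses $K$ are common to $T$ and $T_\epsilon$, and we triangulate them identically. Every other cell lies within $2Lh$ of one $K_i$ and depends only on $\epsilon_i$. Thus $a_\epsilon$ is represented by $1+\sum V_i(\epsilon_i)$, with $V_i$ as in Lemma 4 and $1+V_i$ positive and invertible. For isoradial $T$, the sum $\sum_f\log(h/R_f)$ is likewise a sum of functions of one $\epsilon_i$ each. The assertion about $\mathcal D$ therefore follows from Theorem A.

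Only finitely many in-circle and orientation determinants are relevant, and they are polynomials in $\epsilon_i$. So $[0,\epsilon_0]$ splits into finitely many closed intervals, on each of which one combinatorial triangulation is Delaunay. Triangles do not degenerate at the endpoints, since vertices stay distinct and circumradii stay bounded. Hence $V_i$ is continuous and piecewise analytic.

Now deform only $K_i$, and write $\epsilon=\epsilon_i$. The vertices move with velocity $X_\epsilon=F_i\circ\Phi_\epsilon^{-1}$, which is supported in $K_i$ and bounded in $C^2$. Thus
$$a_\epsilon'=\mathcal Q(IX_\epsilon;\cdot,\cdot)\quad\text{computed on }T_\epsilon.\tag{7}$$
For $u\in\operatorname{Ran}Q$ put $u_\epsilon=(1+V_i)^{-1}u$. Then $a_\epsilon(u_\epsilon,\cdot)=a(u,\cdot)$. So $u_\epsilon$ is locally harmonic on $T_\epsilon$, and
$$a_\epsilon(u_\epsilon)=\|u\|^2-\langle S_iu,u\rangle,\qquad\langle S_i'u,u\rangle=a_\epsilon'(u_\epsilon).$$
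In particular $u\mapsto u_\epsilon$ has squared norm at most $1+\|S_i\|$.

Let $(u_k)$ be an orthonormal eigenbasis of $S_i'$ in $\operatorname{Ran}Q$. Apply Lemma 3(c), and then the Hilbert–Schmidt bound of Lemma 3(a), on $T_\epsilon$. In trace norm this gives
$$\|S_i'\|_1\le Ch^2\sum_kN_3\big((u_k)_\epsilon\big)^2\le Ch^2(1+\|S_i\|).$$
Since $S_i(0)=0$, Gronwall's inequality gives $\|S_i\|_1+\|S_i'\|_1\le Ch^2$ on $[0,\epsilon_0]$.

By Lemma 4, the mixed derivative of $\log Z_\Delta$ is that of $\log\det(1+\mathbf S)$. Each block row of $\mathbf S$ depends on a single variable. So this derivative is a signed sum of $(n-1)!$ traces, each of a product of $n$ factors $(1+\mathbf S)^{-1}\partial_j\mathbf S$. Each factor has trace norm $O(h^2)$, which proves the bound. The finite-$\epsilon$ estimate follows by integration.

### Sharpness

Let $\omega=e^{i\pi/3}$, and let $T$ be the equilateral lattice $s(\mathbb Z+\omega\mathbb Z)$ with $s=\sqrt3h$. Take $F_1=F$ supported in the upper half-plane with $\operatorname{Re}\int F\neq0$, and $F_2(z)=\overline{F(\bar z)}$. We use a mirror argument as in [KK].

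Let $H_\pm\subset H_T$ consist of the functions vanishing on the closed lower, respectively upper, half-plane. Let $Q^\circ$ project onto $(H_+\oplus H_-)^\perp$ in $H_T$. Functions odd under $z\mapsto\bar z$ lie in $H_+\oplus H_-$, so $\operatorname{Ran}Q^\circ$ consists of even functions. Hence $Q^\circ V_1'Q^\circ=Q^\circ V_2'Q^\circ$ at $\epsilon=0$. The argument of Lemma 4 gives
$$\partial_1\partial_2\log Z(0)=-\operatorname{tr}(V_1'V_2')=-\|Q^\circ V_1'Q^\circ\|_{\rm HS}^2 .$$
It suffices to find bounded families $u^h,v^h\in\operatorname{Ran}Q^\circ$ for which $h^{-2}|\mathcal Q(IF;u^h,v^h)|$ is bounded below.

Let $p=\operatorname{Re}z^2$ and $q=\operatorname{Re}z^3$. Their interpolants are discrete harmonic, and
$$\mathcal Q(IF;Ip,Iq)=-8\operatorname{Re}\sum_xF(x)n_x,\qquad n_x=\int\bar\partial\phi_x\,\partial Ip\,\partial Iq.$$
The integral $\int\bar\partial\phi_x\,\partial u\,\partial v$ vanishes if one of $u,v$ is affine and the other is discrete harmonic. It also vanishes if both are even about $x$. Expanding $p$ and $q$ about $x$ therefore gives $n_x=n_0$.

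For $s=1$, on the triangle $\omega^k(0,1,\omega)$,
$$\bar\partial\phi_0=\frac{\omega^{k-1}}{i\sqrt3},\qquad\partial Iq=\omega^{2k+1},\qquad\partial Ip=\frac12\Big(1+\frac i{\sqrt3}\Big)\omega^k+\frac{i\,\omega^{-3k}}{2\sqrt3}.$$
Summing over $k$ and rescaling gives $n_0=\sqrt3s^4/4$. Hence
$$\mathcal Q(IF;Ip,Iq)=-12h^2\Big(\operatorname{Re}\int F+o(1)\Big).$$

Apply §4 to the single set $K_1$, with $U^6$ relatively compact in the upper half-plane. Given $\delta>0$, Runge's theorem provides real parts $u,v$ of polynomials in $1/(z+i)$ with $N_3(u-p),N_3(v-q)<\delta$. Extend them evenly from the upper half-plane. They have finite energy and are orthogonal to all elements of $\mathcal H$ vanishing on $\mathbb R$.

So $u^h=Pu$ and $v^h=Pv$ lie in $\operatorname{Ran}Q^\circ$. They converge to $u,v$ in $\mathcal H$, by (2) and density of $C_c^\infty$. With suitable additive constants they also converge in $H^1(U^3)$. For small $h$, Lemma 3(c) then gives
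$$|\mathcal Q(IF;u^h,v^h)-\mathcal Q(IF;Ip,Iq)|\le C\delta h^2.$$
Fixing $\delta$ small completes the proof. ∎

## 6. Scaling limits

Identify $\mathcal H$ unitarily with $L^2(\mathbb C)$ by $u\mapsto2\bar\partial u$, and recall that $\partial u=B\bar\partial u$. Let $L_iu=(2\partial u,2\bar\partial u)|_{K_i}$. Let $Q_0$ project onto the functions harmonic in $U^5$. Interior regularity makes $L_iQ_0$ Hilbert–Schmidt. Since $L_i$ annihilates functions supported in $U_k^5$ for $k\ne i$, and $BB^*=1$,
$$L_iQ_0L_j^*=L_iL_j^*=\begin{pmatrix}0&B_{ij}\\(B^*)_{ij}&0\end{pmatrix}\qquad(i\ne j).\tag{8}$$

As $h\to0$, we have $I\varphi\to\varphi$ for $\varphi\in C_c^\infty$. Applying this on $\mathbb C$ and on $U^5$ shows that $P\to1$ and $Q\to Q_0$ strongly.

**Lemma 5.** *Let $S^h$ be self-adjoint finite-rank operators on $\mathcal H$ with $|\langle S^hu,v\rangle|\le CN_1(Qu)N_1(Qv)$. If $S^h\to S$ in the weak operator topology, then $S^h\to S$ in Hilbert–Schmidt norm.*

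*Proof.* By Lemma 3(a) the trace norms are bounded, so $S$ is trace class.

If $u^h\rightharpoonup0$, then $Qu^h\rightharpoonup0$. The harmonic approximants of $Qu^h$ from Lemma 3(b) then tend to zero weakly in $H^1(U^2)$, hence strongly in $H^1(U^1)$. So $N_1(Qu^h)\to0$.

It follows that $\langle(S^h-S)u^h,u^h\rangle\to0$ along every weakly convergent sequence $u^h$. Thus $\|S^h-S\|\to0$. Finally, $\|X\|_{\rm HS}^2\le\|X\|\,\|X\|_1$. ∎

### Proof of Theorem C

Fix $i$. Put $M=1-\mu_iB$ and $M^h=1-\mu^h1_{K_i}B$, and set $w^h=1$ off $K_i$. The operator $M$ is invertible, and $M^h\to M$ and $(M^h)^*\to M^*$ strongly.

We have $(a+b_i)(u)=\langle w^hM^hu,M^hu\rangle$. So the operators $(1+V_i)^{-1}$ are uniformly bounded, where $V_i$ represents $b_i$. Pass to a subsequence along which each $(1+V_i)^{-1}P$ converges weakly to a self-adjoint operator $Y_i$. Since $t_i=V_i-V_i(1+V_i)^{-1}V_i$, Lemma 5 applies. It gives $S_i\to Q_0(1-Y_i)Q_0$ in Hilbert–Schmidt norm.

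We now identify the part of $Y_i$ that matters. For $g\in L^2$ put $u^h=(1+V_i)^{-1}PM^*g$. For every $\psi$,
$$\langle w^hM^hu^h,M^hP\psi\rangle=\langle g,MP\psi\rangle .$$
Hence $w^hM^hu^h\rightharpoonup g$. Also $M^hu^h\rightharpoonup MY_iM^*g$. These two sequences agree off $K_i$. So the self-adjoint operator $\Xi=MY_iM^*-1$ satisfies $\Xi=1_{K_i}\Xi1_{K_i}$.

Since $M^{-1}=1+s_iB$ and $s_i=1_{K_i}s_i1_{K_i}$, we obtain
$$Y_i-1=s_iB+B^*s_i^*+\Xi_i=L_i^*\begin{pmatrix}0&s_i^*\\s_i&\Xi_i\end{pmatrix}L_i .$$
Here $\Xi_i=s_is_i^*+(1+s_iB)\Xi(1+B^*s_i^*)$ again satisfies $\Xi_i=1_{K_i}\Xi_i1_{K_i}$.

The operator $\mathbf S$ and its limit are trace class with trace zero. Their determinants thus equal the regularised determinants $\det_2$, and $\det_2$ is continuous in Hilbert–Schmidt norm [S, Ch. 9]. By Lemma 4, cyclicity and (8), the ratio in Theorem C converges to
$$\det\left(1-\left[(1-\delta_{ij})\begin{pmatrix}s_i^*(B^*)_{ij}&0\\\Xi_i(B^*)_{ij}&s_iB_{ij}\end{pmatrix}\right]_{i,j}\right).$$
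This operator is block triangular, so $\Xi_i$ drops out. The two diagonal determinants are complex conjugates. The limit is therefore the stated one, for every subsequence. ∎

### Proof of Theorem D, parts 1 and 2

**Lemma 6.** *Let $b_1,b_2$ be Hermitian forms on $H_T$ with $|b_i|\le Ca$, involving only vertices within $O(h)$ of $K_i$. Suppose that, for bounded functions $\alpha,\beta,\gamma$ and all $\varphi\in C_c^\infty$,*
$$b_i(I\varphi)\to4\int_{K_i}\Big[\alpha|\bar\partial\varphi|^2-2\operatorname{Re}\big(\beta\,\partial\varphi\,\overline{\bar\partial\varphi}\big)+\gamma|\partial\varphi|^2\Big].$$
*Then the operators $V_i$ representing the $b_i$ satisfy*
$$\operatorname{tr}(V_1V_2)\to\Theta=\frac1{\pi^2}\iint_{K_1\times K_2}\Big[2\operatorname{Re}\frac{\beta(x)\beta(y)}{(x-y)^4}+\frac{\alpha(x)\gamma(y)+\gamma(x)\alpha(y)}{|x-y|^4}\Big].$$

*Proof.* Take $\eta\in C_c^\infty(U^1)$ equal to $1$ near $K$. Then $b_i(u)=b_i(I(\eta u))$, so (3) shows that $QV_iQ$ satisfies the bound in Lemma 5.

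For $u\in\mathcal H$, the function $\varphi=\eta Q_0u$ is smooth, and $\|I(\eta Qu)-I\varphi\|\to0$. Hence
$$QV_iQ\to Q_0L_i^*\begin{pmatrix}\gamma&-\bar\beta\\-\beta&\alpha\end{pmatrix}L_iQ_0$$
weakly, and so in Hilbert–Schmidt norm. Lemma 4 and (8) give the formula. ∎

*Part 1.* Let $h\to0$ and $\epsilon^h\to\epsilon$. By (7) and (2), $|\partial_ia_\epsilon|\le Ca_\epsilon$. Gronwall's inequality then gives $a_\epsilon\le Ca$.

Again by (7) and (2), $\partial_ia_{\epsilon^h}(I\varphi)$ converges to the $\epsilon_i$-derivative of
$$\int|\nabla(\varphi\circ\Phi_\epsilon^{-1})|^2=4\int w|\bar\partial\varphi-\mu\partial\varphi|^2,\qquad\mu=\frac{\bar\partial\Phi_\epsilon}{\partial\Phi_\epsilon},\quad w=\frac1{1-|\mu|^2}.$$
So Lemma 6 gives $\tau_\Delta(\epsilon^h)\to\Theta(\epsilon)$, where on $K_i$
$$\alpha=\partial_iw,\qquad\beta=\partial_i(w\mu),\qquad\gamma=\partial_i(w|\mu|^2).$$
The function $\Theta$ is continuous and the sequence $\epsilon^h$ was arbitrary, so the convergence is uniform. At $\epsilon=0$ we have $\alpha=\gamma=0$ and $\beta=\bar\partial F_i$, so $\Theta(0)=\mathcal I$. For fixed $h$, $\tau_\Delta$ is continuous at $0$. Both iterated limits therefore equal $\mathcal I$.

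*Part 2, convergence.* Put $\rho=h^2/R^2$ on $T_\epsilon$. The velocity $IX_\epsilon$ is uniformly Lipschitz, and $R_f$ is the product of the sides divided by $4A_f$. Hence $|\partial_i\log R_f|\le C$. Flips do not change the set of circumradii. So $|\rho-1|\le C|\epsilon|$ and $|\partial_i\rho|\le C$.

Differentiating $d_\epsilon=\sum_f\rho_f\cdot4A_f|\bar\partial u|^2$ gives
$$\partial_id_\epsilon(u)=\partial_ia_\epsilon(u)+4\int(\partial_i\rho)|\bar\partial u|^2+O(|\epsilon|)\,a(u),$$
with the integral computed on $T_\epsilon$. As $(\epsilon,h)\to0$, pass to a subsequence along which each $\partial_i\rho$ has a weak-$*$ limit. Lemma 6 applies with this limit as $\alpha$, with $\beta=\bar\partial F_i$, and with $\gamma=0$. Since $\gamma=0$, we get $\Theta=\mathcal I$ for every subsequence.

*Part 2, non-convergence.* Let $f^0$ be an equilateral triangle of circumradius $1$ with horizontal base. Let $f^1$ be an acute, non-equilateral triangle with the same base and the same opposite angle $\pi/3$. Translates and point reflections of either triangle tile a horizontal strip. These strips can be stacked in any order to form an isoradial triangulation.

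Use type $k\bmod2$ for the strips starting at heights in $[k!,(k+1)!)$, and type $0$ elsewhere. Take $K_1,K_2$ in the upper half-plane. For large $k$, the dilate by $h=1/(k!\sqrt k)$ is purely of type $j=k\bmod2$ near $K$.

For small $\epsilon$ all triangles stay acute, so there are no flips. Computing the circumradius of an affine image of $f^j$ shows that Lemma 6 applies as in Part 1, now with
$$w=\frac{1-|\mu|^2}{|\partial\Phi_\epsilon|^2\prod_e|1+\mu\,\bar e/e|^2},$$
where $e$ runs over the side vectors of $f^j$. We obtain two subsequential limits $\Theta^0(\epsilon)$ and $\Theta^1(\epsilon)$, both real analytic near $0$.

Put $C^j=\sum_e\bar e/e$. Three unit numbers sum to zero only if they are equally spaced, so $C^0=0\ne C^1$. At $\epsilon_1=0$, on $K_1$,
$$\gamma=0,\qquad\beta=\bar\partial F_1,\qquad\alpha=-2\operatorname{Re}(\partial F_1+C^j\bar\partial F_1).$$
The $\beta\beta$ term of $\Theta^j$ vanishes by integration by parts. On $K_2$ we have $\gamma=2\epsilon_2|\bar\partial F_2|^2+O(\epsilon_2^2)$. Therefore
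$$(\Theta^1-\Theta^0)(0,\epsilon_2)=\frac{4\epsilon_2}{\pi^2}\operatorname{Re}\Big(C^1\!\int F_1\,\bar\partial g\Big)+O(\epsilon_2^2),\qquad g(x)=\int_{K_2}\frac{|\bar\partial F_2(y)|^2}{|x-y|^4}.$$

Fix $F_2\neq0$. Off $K_2$, the function $g$ is positive and tends to zero at infinity. So $\bar\partial g\ne0$ somewhere in the upper half-plane outside $K_2$. A bump function $F_1$ there, with a suitable phase, makes the leading term nonzero. Then $\Theta^1-\Theta^0$ is a nonzero analytic function, and so it is nonzero almost everywhere. ∎

## 7. Proof of Theorem D, part 3

Take an isoradial triangulation, scaled to radius $1$. We recall the following from [DS, §§2.2 and 4.2]. For vertices $x,y$ and odd $m$,
$$p_m(x,y)=\sum_j\xi_j^m .$$
There is one unit vector $\xi_j$ for each train track of the rhombic graph that separates $x$ from $y$, and the track determines $\xi_j$ up to sign. The $\xi_j$ lie in a common half-plane. Moreover $p_m(x,y)+p_m(y,z)=p_m(x,z)$, $p_1(x,y)=y-x$, and $|p_3|\le3|p_1|$.

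Let $t$ be any non-degenerate triangle spanned by three vertices, not necessarily a face. Let $u$ be the affine interpolant of $p_3(x_0,\cdot)$ on $t$. The conjecture states that
$$|\partial u|+|\bar\partial u|\le CR_t\tag{9}$$
with an absolute constant $C$.

Suppose that $0<\delta=|x-y|\le1/2$. Write $\xi_j=e^{i\vartheta}\big(c_j\pm i\sqrt{1-c_j^2}\big)$ with $c_j\ge0$, so that $\sigma=\sum c_j\le\delta$. The sum of the signs is an integer of modulus at most $\delta+\sigma^2<1$, so it is zero. Hence $\sigma>0$ and
$$p_1=e^{i\vartheta}\big(\sigma+iO(\sigma^2)\big),\qquad p_3=e^{3i\vartheta}\big(-3\sigma+O(\sigma^2)\big),\qquad\xi_j^2=-e^{2i\vartheta}+O(\delta).$$
For every separating track it follows that
$$p_3/p_1=3\xi_j^2+O(\delta),\qquad p_3/\bar p_1=-3\xi_j^4+O(\delta).$$

Let $l$ be the longest side length of $t$. Every side of $t$ has its endpoints separated by some track, and each such track does this for exactly two sides. So if $l\le1/2$, the three values of $p_3/p_1$ agree up to $O(l)$, and so do the three values of $p_3/\bar p_1$. If $l>1/2$, the same is true because $|p_3|\le3|p_1|$.

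On a side $e$ we have
$$p_3/p_1=\partial u+(\bar e/e)\,\bar\partial u,\qquad p_3/\bar p_1=\bar\partial u+(e/\bar e)\,\partial u.$$
For the two shorter sides $e,e'$, the law of sines gives $|\bar e/e-\bar e'/e'|=l/R_t$. Subtracting the identities for $e$ and $e'$ gives $(|\partial u|+|\bar\partial u|)\,l/R_t\le Cl$, which is (9). ∎
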